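\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathfrak{S}}
\newcommand{\nop}{\mathrm{nop}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\Spush}{\mathcal{S}_{\push}}
\newcommand{\Spop}{\mathcal{S}_{\pop}}
\newcommand{\Todo}{\mathsf{ToDo}}
\newcommand{\ins}{\mathsf{insert}}
\newcommand{\newroot}{\mathsf{newRoot}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\down}{{\downarrow}}
\newcommand{\conf}[1]{\langle #1\rangle}

\title{A short correctness proof for zone-based reachability\\ in pushdown timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

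\begin{document}
\maketitle

\begin{abstract}
Akshay, Gastin and Prakash showed that reachability in pushdown timed automata can be decided by a zone exploration which prunes by simulation equivalence after a push and by subsumption elsewhere. Their proof splits runs at matching pushes and pops, and builds new runs by replaying the pieces through the simulation.

We give a shorter, self-contained proof in which no run is split or rebuilt. The roots computed by their rules form a finite automaton that reads stack contents. Completeness then reduces to checking a single step, which keeps, extends or shortens a path of this automaton. Soundness takes one line per rule. The proof covers every strongly finite simulation and every order of exploration. Since it handles all stack contents at once, it also establishes the extension to non-empty stacks that these authors proposed without proof.

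\medskip\noindent\textbf{Keywords:} Timed automata, Pushdown automata, Zones, Simulations, Inductive invariants
\end{abstract}

\section{Introduction}

Reachability in timed automata~\cite{AD94} is usually checked by a forward exploration of zones, which are sets of clock valuations given by difference constraints. The exploration is made finite by discarding any zone that is simulated by a stored one~\cite{BBLP04,HSW12,GMS19}; see~\cite{survey} for a survey. It is easy to see why this is correct. Everything stored is reachable, and the configurations simulated by the stored zones form an inductive invariant.

Adding a stack gives \emph{pushdown timed automata} (PDTA). Their reachability problem, and that of variants with timed stacks, has long been known to be decidable~\cite{BER94,Dang03,AAS12,CL15}. The first algorithm based on zones is due to Akshay, Gastin and Prakash~\cite{AGP21}. They observed that the usual pruning becomes unsound, and repaired it by starting a separate exploration, from a \emph{root}, after each push. Two roots are merged only if each simulates the other. Their main result is that the resulting rules, and a worklist algorithm implementing them, terminate and are sound and complete~\cite[Theorems~3 and~11]{AGP21}.

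The proof in~\cite{AGP21}, which is the only one we know, works with well-nested runs. For completeness, it locates the push matching the last pop, cuts out the segment between them, lowers its stack, and uses the induction hypothesis twice. For soundness, it works backwards through several intermediate valuations and then replays the pieces forwards through the simulation.

In this paper, we show that an invariant argument like the one for timed automata is enough. There are three ingredients.
\begin{itemize}[nosep]
\item We compare whole configurations, and only those with equal stacks. The definition of a simulation is then used just once, in Lemma~\ref{lem:closed}.
\item We read the roots as the states of a finite automaton over the stack alphabet. The rules then describe an inductive invariant of the PDTA, so pushes and pops never have to be matched along a run.
\item We state the soundness invariant for all stack contents simultaneously. Each rule preserves it by transitivity, without reference to valuations.
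\end{itemize}
The result, Theorem~\ref{thm:rules}, concerns an arbitrary stack content $\chi$. The theorem of~\cite{AGP21} on the rules is the case $\chi=\varepsilon$.

The rules and the algorithm are those of~\cite{AGP21}, and the tools we apply to them are classical. Representing reachable stacks by a finite automaton is the idea behind the saturation method for pushdown systems~\cite{BEM97,FWW97,EHRS00}, which Cai and Ogawa~\cite{CO13} extended to well-quasi-ordered systems. The sets attached to roots play the role of procedure summaries~\cite{SP81,RHS95}. Invariants up to simulation are standard for well-structured systems~\cite{FS01} and serve as certificates for timed automata~\cite{WM20}. Our contribution is to combine these ideas into a direct proof. No result of these papers, or of~\cite{AGP21}, is used in it.

After the preliminaries, Section~\ref{sec:closed} gives the lemma on simulations. Section~\ref{sec:rules} proves the rules correct, Section~\ref{sec:algo} does the same for the algorithm, and Section~\ref{sec:discussion} concludes.

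\section{Preliminaries}

\subsection{Pushdown timed automata}

Let $X$ be a finite set of clocks. A \emph{valuation} is a map $v\colon X\to\mathbb{R}_{\ge0}$. The valuation $v+\delta$ adds $\delta\ge0$ to every clock, $[R]v$ sets the clocks of $R\subseteq X$ to $0$, and $v_0$ is the zero valuation. A \emph{guard} is a conjunction of constraints $x\bowtie c$ and $x-y\bowtie c$, with $c$ an integer and ${\bowtie}\in\{<,\le,\ge,>\}$.

We fix a PDTA $\cA=(Q,X,q_0,\Gamma,\Delta,F)$, with finite sets of states $Q$, stack symbols $\Gamma$ and transitions $\Delta$, initial state $q_0$ and final states $F$. A transition is a tuple $t=(q,g,\mathrm{op},R,q')$, where $g$ is a guard, $R\subseteq X$, and $\mathrm{op}$ is $\nop$, $\push_a$ or $\pop_a$ with $a\in\Gamma$. Its effect on a stack $\chi\in\Gamma^*$ is
\[
\chi\cdot t=
\begin{cases}
\chi & \text{if } \mathrm{op}=\nop,\\
\chi a & \text{if } \mathrm{op}=\push_a,\\
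\chi' & \text{if } \mathrm{op}=\pop_a \text{ and } \chi=\chi'a,
\end{cases}
\]
and is undefined otherwise.

A \emph{configuration} is a triple $(q,v,\chi)$, the initial one being $(q_0,v_0,\varepsilon)$. A \emph{step} is either a delay $(q,v,\chi)\to(q,v+\delta,\chi)$, or a $t$-step $(q,v,\chi)\to(q',[R]v,\chi\cdot t)$, which requires that $v\models g$ and that $\chi\cdot t$ is defined. A \emph{run} is a finite sequence of consecutive steps. We write $\Reach(A)$ for the set of endpoints of runs starting in a set $A$ of configurations. The \emph{well-nested control state reachability} problem asks whether some $(q,v,\varepsilon)$ with $q\in F$ is reachable from the initial configuration.

\subsection{Zones and simulations}

A \emph{zone} is the set of valuations satisfying some guard. A \emph{node} is a pair $n=(q,Z)$, where $Z$ is a non-empty zone closed under delays. The initial node is $r_0=(q_0,\{v_0+\delta\mid\delta\ge0\})$. If $t=(q,g,\mathrm{op},R,q')$ and some valuation of $Z$ satisfies $g$, the \emph{successor} of $n$ by $t$ is the node
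\[
n\cdot t=\bigl(q',\{[R]v+\delta\mid v\in Z,\ v\models g,\ \delta\ge0\}\bigr).
\]
Otherwise $n\cdot t$ is undefined. We put $\conf{n,\chi}=\{(q,v,\chi)\mid v\in Z\}$. By these definitions, a $t$-step from $\conf{n,\chi}$ exists exactly when $n\cdot t$ and $\chi\cdot t$ are both defined. In that case, $\conf{n\cdot t,\chi\cdot t}$ is the set of configurations obtained from $\conf{n,\chi}$ by a $t$-step followed by a delay.

A \emph{simulation} is a family $(\preceq_q)_{q\in Q}$ of preorders on valuations such that $v\preceq_q v'$ implies:
\begin{itemize}[nosep]
\item $v+\delta\preceq_q v'+\delta$ for all $\delta\ge0$;
\item if $(q,g,\mathrm{op},R,q')\in\Delta$ and $v\models g$, then $v'\models g$ and $[R]v\preceq_{q'}[R]v'$.
\end{itemize}
We write $v\preceq_q Z$ if $v\preceq_q v'$ for some $v'\in Z$. For nodes, $(q,Z)\preceq(q',Z')$ means that $q=q'$ and $v\preceq_q Z'$ for all $v\in Z$. We write $m\sim n$ if $m\preceq n\preceq m$. For a set $S$ of nodes, $m\preceq S$ means that $m\preceq n$ for some $n\in S$.

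As in~\cite{AGP21}, we fix a simulation that is \emph{strongly finite}, meaning that $\sim$ has a finite number $K$ of classes. To execute the algorithm, one must of course also be able to test $m\preceq n$.

\section{Simulations in PDTA and closed sets}\label{sec:closed}

The usual pruning fails for PDTA because it compares nodes that were reached with different stacks~\cite[Section~3]{AGP21}. We therefore keep the stack in the comparison:
\[
(q,v,\chi)\preceq(q',v',\chi')\quad\text{if}\quad q=q',\ \ \chi=\chi'\ \text{ and }\ v\preceq_q v'.
\]
For a set $A$ of configurations, let $\down A=\{c\mid c\preceq d\text{ for some }d\in A\}$. Thus $m\preceq n$ implies $\conf{m,\chi}\subseteq\down\conf{n,\chi}$. Call a set $D$ \emph{closed} if $\down D=D$ and every step from $D$ ends in $D$.

\begin{lemma}\label{lem:closed}
If every step from $A$ ends in $\down A$, then $\down A$ is closed. In particular, $\down\Reach(B)$ is closed for every set $B$.
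\end{lemma}

\begin{proof}
We have $\down\down A=\down A$ since $\preceq$ is a preorder. Let $c\preceq d\in A$ and $c\to c'$. As $c$ and $d$ have the same stack, the same delay or transition gives a step $d\to d'$ with $c'\preceq d'$. By hypothesis $d'\in\down A$, so $c'\in\down A$.
\end{proof}

Write $A\vdash B$ if every closed set containing $A$ also contains $B$. This relation is reflexive and transitive. The two conditions in the definition of a closed set give
\begin{align}
\conf{n,\chi}&\vdash\conf{m,\chi} &&\text{if } m\preceq n, \label{eq:down}\\
\conf{n,\chi}&\vdash\conf{n\cdot t,\chi\cdot t} &&\text{if $n\cdot t$ and $\chi\cdot t$ are defined.} \label{eq:step}
\end{align}

\section{Viewing the rules as building a finite automaton}\label{sec:rules}

\subsection{Rules for PDTA}

The rules of~\cite{AGP21} build a \emph{table}. It consists of a set $\cS$ of nodes, called \emph{roots}, and a set of nodes $S_r$ for each root $r$. There are two operations on it:
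\begin{itemize}[nosep]
\item $\newroot(s)$ adds $s$ to $\cS$ and sets $S_s=\{s\}$;
\item $\ins(r,m)$ adds $m$ to $S_r$, unless $m\preceq S_r$.
\end{itemize}
For roots $r,s$ and $a\in\Gamma$, we say that there is an \emph{edge}
\[
r\xrightarrow{a}s\quad\text{if}\quad n\cdot t\sim s\ \text{ for some $n\in S_r$ and some $\push_a$ transition $t$.}
\]
This condition is the push half of the premise of the Pop rule in~\cite{AGP21}. Table~\ref{tbl:rules} restates their rules with this abbreviation. The table only grows, so edges persist. It is a \emph{fixed point} when no rule changes it.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Rule & Premises & Action\\
\hline
Start & the table is empty & $\newroot(r_0)$\\
Internal & $n\in S_r$, \ $t$ is a $\nop$ transition & $\ins(r,n\cdot t)$\\
Push & $n\in S_r$, \ $t$ is a push transition, \ no root is $\sim n\cdot t$ & $\newroot(n\cdot t)$\\
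Pop & $r\xrightarrow{a}s$, \ $n\in S_s$, \ $t$ is a $\pop_a$ transition & $\ins(r,n\cdot t)$\\
\hline
\end{tabular}
\caption{The rules of~\cite{AGP21}. The last three require $n\cdot t$ to be defined.}
\label{tbl:rules}
\end{table}

\subsection{Correctness of the rules}

Write $r\xrightarrow{\chi}s$ if some path of edges from $r$ to $s$ is labelled by $\chi\in\Gamma^*$. The idea is that such a path, together with a node $n\in S_s$, stands for the configurations $\conf{n,\chi}$. Since $r\xrightarrow{\varepsilon}s$ holds only for $s=r$, taking $\chi=\varepsilon$ below gives~\cite[Theorem~3]{AGP21}.

\begin{theorem}\label{thm:rules}
Apply the rules in any order, starting from the empty table.
\begin{enumerate}[nosep]
\item (finiteness) There are never more than $K$ roots, or more than $K$ nodes in a set $S_r$. Hence the table changes at most $K^2$ times.
\end{enumerate}
Once a fixed point is reached, the following hold for each root $r=(q,Z)$ and each $\chi\in\Gamma^*$.
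\begin{enumerate}[nosep,start=2]
\item (completeness) If $(q,v,\varepsilon)\to^*(q',v',\chi)$ and $v\preceq_q Z$, then there are a path $r\xrightarrow{\chi}s$ and a node $(q',Z')\in S_s$ with $v'\preceq_{q'}Z'$.
\item (soundness) If $r\xrightarrow{\chi}s$, $(q',Z')\in S_s$ and $v'\in Z'$, then there is a run $(q,v,\varepsilon)\to^*(q',v'',\chi)$ with $v\in Z$ and $v'\preceq_{q'}v''$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} No rule adds to $\cS$, or to a set $S_r$, a node equivalent to one already there. Each change adds a node to some $S_r$.

\medskip\noindent\textbf{2.} Let $T$ be the union of the sets $\conf{n,\sigma}$ over all paths $r\xrightarrow{\sigma}s$ and all $n\in S_s$. We check that every step from such a set ends in $\down T$. A delay stays in $\conf{n,\sigma}$. A $t$-step ends in $\conf{n\cdot t,\sigma\cdot t}$, so it suffices to find a path $r\xrightarrow{\sigma\cdot t}s'$ with $n\cdot t\preceq S_{s'}$. We use the fact that the table is a fixed point.
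\begin{itemize}[nosep]
\item If $t$ is a $\nop$, keep the path. By Internal, $n\cdot t\preceq S_s$.
\item If $t$ is a $\push_a$, then by Push there is a root $s'\sim n\cdot t$. Append the edge $s\xrightarrow{a}s'$ to the path. We have $n\cdot t\preceq s'\in S_{s'}$.
\item If $t$ is a $\pop_a$, then $\sigma$ ends in $a$, so the path ends with an edge $s'\xrightarrow{a}s$. Remove this edge. By Pop, $n\cdot t\preceq S_{s'}$.
\end{itemize}
By Lemma~\ref{lem:closed}, $\down T$ is closed. It contains $(q,v,\varepsilon)$ because $r\in S_r$. Hence it contains $(q',v',\chi)$, which is the claim.

\medskip\noindent\textbf{3.} We show that the rules preserve the property
\begin{equation}
\conf{p,\sigma}\vdash\conf{n,\sigma}\qquad\text{for all } p\in\cS,\ n\in S_p \text{ and } \sigma\in\Gamma^*. \tag{Inv}\label{eq:inv}
\end{equation}
In a table satisfying \eqref{eq:inv}, let $p\xrightarrow{a}s$ be an edge, witnessed by $m\in S_p$ and a push transition $u$. Then \eqref{eq:inv}, \eqref{eq:step} and \eqref{eq:down} give, for every $\sigma$,
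\begin{equation}
\conf{p,\sigma}\vdash\conf{m,\sigma}\vdash\conf{m\cdot u,\sigma a}\vdash\conf{s,\sigma a}. \label{eq:edge}
\end{equation}
Now consider a rule adding a node to $S_p$. Start and Push add only $p$ itself. For the other two rules,
\begin{align*}
\text{Internal:}\quad &\conf{p,\sigma}\vdash\conf{n,\sigma}\vdash\conf{n\cdot t,\sigma} &&\text{by \eqref{eq:inv} and \eqref{eq:step},}\\
\text{Pop:}\quad &\conf{p,\sigma}\vdash\conf{s,\sigma a}\vdash\conf{n,\sigma a}\vdash\conf{n\cdot t,\sigma} &&\text{by \eqref{eq:edge}, \eqref{eq:inv} and \eqref{eq:step}.}
\end{align*}
So \eqref{eq:inv} always holds.

Finally, let $r\xrightarrow{\chi}s$ and $n=(q',Z')\in S_s$. Applying \eqref{eq:edge} along the path, and then \eqref{eq:inv}, gives $\conf{r,\varepsilon}\vdash\conf{s,\chi}\vdash\conf{n,\chi}$. The set $\down\Reach(\conf{r,\varepsilon})$ contains $\conf{r,\varepsilon}$ and is closed by Lemma~\ref{lem:closed}. Hence it contains $\conf{n,\chi}$, which is the claim.
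\end{proof}

\begin{remark}
Each half of the proof uses one half of the equivalence that defines an edge. Completeness uses that the root simulates the successor by the push. Soundness uses the converse, in the last link of~\eqref{eq:edge}. This explains why roots are compared by $\sim$ while other nodes are compared by $\preceq$.
\end{remark}

\begin{corollary}\label{cor:reach}
At a fixed point, a state $q$ is reachable in $\cA$ with stack $\chi$ if and only if $q$ occurs in $S_s$ for some path $r_0\xrightarrow{\chi}s$. In particular, $q$ is reachable with the empty stack if and only if it occurs in $S_{r_0}$, and with some stack if and only if it occurs in some $S_s$.
\end{corollary}

\begin{proof}
The set $\conf{r_0,\varepsilon}$ consists of the initial configuration and its delays, and zones of nodes are non-empty. So the first statement is Theorem~\ref{thm:rules} for $r=r_0$. For the last one, note that Push creates each root with an edge from an older root. Thus every root is the end of a path from $r_0$.
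\end{proof}

\section{The algorithm for PDTA reachability}\label{sec:algo}

Algorithm~\ref{algo} is the algorithm of~\cite{AGP21}, written with sets in place of the hash maps that store them. Besides the table, it keeps a worklist $\Todo$ and two sets of triples, $\Spush$ and $\Spop$. Whenever $\newroot$ or $\ins$ adds a node $n$ to a set $S_r$, it also puts $(r,n)$ in $\Todo$. What remains to be checked is bookkeeping, for which we condense the argument of~\cite{AGP21}.

\begin{algorithm}[ht]
\caption{The worklist algorithm of~\cite{AGP21}. All sets are initially empty.}
\label{algo}
\begin{algorithmic}[1]
\State $\newroot(r_0)$
\While{$\Todo\neq\emptyset$}
  \State remove some pair $(r,n)$ from $\Todo$
  \For{each transition $t$ such that $m=n\cdot t$ is defined}
    \If{$t$ is a $\nop$}
      \State $\ins(r,m)$ \label{l:int}
    \ElsIf{$t$ is a $\push_a$}
      \State \textbf{if} no root is equivalent to $m$ \textbf{then} $\newroot(m)$ \label{l:root}
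      \State let $s$ be the root equivalent to $m$
      \If{$(r,a,s)\notin\Spush$}
        \State add $(r,a,s)$ to $\Spush$
        \State \textbf{for} each $(s,a,m')\in\Spop$ \textbf{do} $\ins(r,m')$ \label{l:join1}
      \EndIf
    \ElsIf{$t$ is a $\pop_a$}
      \If{there is no $(r,a,m')\in\Spop$ with $m\preceq m'$}
        \State add $(r,a,m)$ to $\Spop$
        \State \textbf{for} each $(p,a,r)\in\Spush$ \textbf{do} $\ins(p,m)$ \label{l:join2}
      \EndIf
    \EndIf
  \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Soundness and termination]\label{lem:sound}
Algorithm~\ref{algo} changes the table only by applying the rules, and it terminates.
\end{lemma}

\begin{proof}
The first line applies Start. Every pair $(r,n)$ in $\Todo$ satisfies $n\in S_r$, so Lines~\ref{l:int} and~\ref{l:root} apply Internal and Push. For the same reason, each $(r,a,s)\in\Spush$ is an edge, and each $(s,a,m)\in\Spop$ has $m=n\cdot t$ for some $n\in S_s$ and some $\pop_a$ transition $t$. Hence Lines~\ref{l:join1} and~\ref{l:join2} apply Pop.

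A pair enters $\Todo$ only when the table changes. By Theorem~\ref{thm:rules}(1), the while loop runs at most $K^2$ times. Each inner loop ranges over a finite set that it does not modify.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
The final table is a fixed point.
\end{lemma}

\begin{proof}
Every pair $(r,n)$ with $n\in S_r$ has passed through $\Todo$, so Internal and Push can add nothing. Consider premises of Pop: an edge $r\xrightarrow{a}s$, a node $n\in S_s$ and a $\pop_a$ transition $t$ with $n\cdot t$ defined. Processing the witnesses of the edge ensured that $(r,a,s)\in\Spush$, because distinct roots are inequivalent. Processing $(s,n)$ and $t$ ensured that $(s,a,m)\in\Spop$ for some $m$ with $n\cdot t\preceq m$. When the later of these two triples was stored, Line~\ref{l:join1} or Line~\ref{l:join2} found the earlier one and called $\ins(r,m)$. Thus $n\cdot t\preceq m\preceq S_r$, and Pop adds nothing.
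\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} with Corollary~\ref{cor:reach} give the following theorem, which contains~\cite[Theorem~11]{AGP21}.

\begin{theorem}
For every order of exploration, Algorithm~\ref{algo} terminates with a fixed point obtained from the empty table by the rules of Table~\ref{tbl:rules}. A final state is reachable with the empty stack if and only if one occurs in $S_{r_0}$. A final state is reachable with some stack if and only if one occurs anywhere in the table.
\end{theorem}

\section{Discussion}\label{sec:discussion}

The proof became shorter because the statement became more general. A claim about empty stacks cannot be checked one step at a time, since a push leaves its scope. A claim about all stacks can. We needed neither a decomposition of well-nested runs, nor the monotonicity of zone successors, nor a correctness theorem for untimed pushdown systems.

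The general statement has two further consequences. The first is the criterion for reachability with an arbitrary stack, which was suggested in the concluding section of~\cite{AGP21} with its proof left for future work. The second is that the algorithm already computes all stacks with which a state $q$ can be reached. By Corollary~\ref{cor:reach}, they are accepted by the finite automaton with states $\cS$, transitions $\Spush$ and initial state $r_0$, in which $s$ is accepting when $q$ occurs in $S_s$. Reachability under a regular constraint on the final stack can therefore be decided without exploring any further zones.

\end{document}
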